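# A short, classification-free proof that a cycle base can be found in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cycle base of a permutation group is a set of representatives for the conjugacy classes of its regular cyclic subgroups. Muzychuk and Ponomarenko proved, using the classification of finite simple groups, that a cycle base can be constructed in polynomial time. We give a short elementary proof. The algorithm builds cycles one point at a time and keeps one partial cycle from each orbit of the group. The orbit–stabilizer theorem shows that in degree $n$ it keeps at most $n$ partial cycles of each length.

## 1. Introduction

Let $K\le \mathrm{Sym}(n)$. The regular cyclic subgroups of $K$ are the subgroups generated by an $n$-cycle. A *cycle base* of $K$ is a set containing exactly one subgroup from each $K$-conjugacy class of regular cyclic subgroups. It is empty if $K$ contains no $n$-cycle.

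**Theorem.** *There is a deterministic algorithm which, given generators of any group $K\le\mathrm{Sym}(n)$, finds*

(a) *one representative of each conjugacy class of $n$-cycles of $K$;*

(b) *a cycle base of $K$, with each subgroup given by a generating $n$-cycle.*

*Its running time is polynomial in $n$ and the number of generators.*

Part (b) is the main theorem of Muzychuk and Ponomarenko [13, Theorem 1.1].

### Previous results

Cycle bases were introduced for isomorphism testing of circulant tournaments by Ponomarenko [15]. Using the classification of finite simple groups (CFSG), Muzychuk [12] proved that a cycle base has at most $\varphi(n)$ members; see also König [7]. Evdokimov and Ponomarenko [4] gave polynomial-time algorithms for solvable groups and for automorphism groups of graphs.

To my knowledge, the only previous proof for arbitrary groups is that of [13]. It constructs a solvable subgroup of $K$ containing a conjugate of every regular cyclic subgroup, and then applies [4]. The construction uses:

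- Jones's list of the primitive groups containing an $n$-cycle [6], which depends on CFSG;
- constructive recognition of $\mathrm{PSL}_d(q)$, and facts about its automorphisms;
- an analysis of socles of block kernels and of embeddings in wreath products;
- Luks's algorithm for intersecting a group with a solvable group [9].

The later paper [14] tests isomorphism of circulant objects. It assumes that a regular cyclic group is given, and it relies on [12].

### What is new

The proof below uses none of these results, and it needs no case distinction. It reduces the problem to $O(n^4)$ questions of the form "does some element of $K$ map this tuple of points to that one?" Such questions are answered by Sims's basic method, which we recall in Section 2. The only group theory used is Schreier's lemma and the orbit–stabilizer theorem. In particular, the theorem is independent of CFSG.

The count behind the algorithm (Lemma 2) is a variant of two known results:

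- **Conway's theorem on consistent cycles.** An arc-transitive group of automorphisms of a finite $d$-valent graph has $d-1$ orbits on the directed cycles that some group element rotates by one step. See Biggs [1] and Miklavič, Potočnik and Wilson [10, 11]. The term *consistent walk* comes from this literature; see Lekše [8].
- **Parker's lemma** [2, §2.8]. A permutation group of degree $n$ has exactly $n$ orbits on the cycles occurring in its elements.

We prove the variant we need directly. The new step is to use it to bound the width of a search for $n$-cycles.

### Notation

Put $\Omega=\{1,\dots,n\}$. Permutations act on the right, $g^h=h^{-1}gh$, and $K$ acts on tuples of points entrywise. For tuples $u,v$ of the same length, write $u\sim v$ if $u^h=v$ for some $h\in K$. The stabilizer $K_u$ consists of the elements of $K$ that fix every entry of $u$.

## 2. The standard subroutine

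The following is textbook material, due to Sims [17] and Furst, Hopcroft and Luks [5]; see [16]. We include a proof for completeness.

**Lemma 1.** *Given generators of $K$ and tuples $u,v\in\Omega^k$ with $k\le n$, one can decide in deterministic polynomial time whether $u\sim v$.*

*Proof.* Empty tuples are equivalent. Otherwise let $\alpha$ and $\beta$ be the first entries of $u$ and $v$, and let $S$ be the list of generators. Breadth-first search finds the orbit of $\alpha$ and, for each $\gamma$ in it, an element $t_\gamma\in K$ taking $\alpha$ to $\gamma$, with $t_\alpha=1$.

If $\beta$ is not in this orbit, answer no. Otherwise the elements taking $\alpha$ to $\beta$ form the coset $K_\alpha t_\beta$. Thus $u\sim v$ if and only if some element of $K_\alpha$ takes $u$ to $v^{t_\beta^{-1}}$. Both of these tuples begin with $\alpha$. Delete that entry and repeat with the group $K_\alpha$. By Schreier's lemma, $K_\alpha$ is generated by the at most $n|S|$ elements $t_\gamma\, s\, t_{\gamma^s}^{-1}$ with $s\in S$.

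To keep the list of generators short, do the following in each round. While two generators $a,b$ have the same least moved point $i$ and $i^a=i^b$, replace $b$ by $ba^{-1}$, which fixes $1,\dots,i$. Discard identity elements. This does not change the group generated, and each entry of the list is replaced at most $n$ times. At most $n^2$ generators remain, since they have distinct pairs $(i,i^a)$. Hence each of the at most $n$ rounds takes polynomial time. ∎

## 3. Proof of the theorem

For $\alpha\in\Omega$, $g\in K$ and $k\ge1$, put

$$
w_k(\alpha,g)=\bigl(\alpha,\ \alpha^{g},\ \dots,\ \alpha^{g^{k-1}}\bigr),
\qquad
W_k=\{w_k(\alpha,g):\alpha\in\Omega,\ g\in K\}.
$$

The members of $W_k$ are called *consistent walks*. Their entries need not be distinct. For $h\in K$ we have

$$
w_k(\alpha,g)^h=w_k(\alpha^h,g^h), \tag{1}
$$

so $K$ acts on $W_k$. Directly from the definition,

$$
(\alpha_1,\dots,\alpha_k)\in W_k
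\iff
(\alpha_1,\dots,\alpha_{k-1})\sim(\alpha_2,\dots,\alpha_k). \tag{2}
$$

So membership in $W_k$ is decided by one test of $\sim$.

**Lemma 2.** *For every $k\ge 1$, the group $K$ has at most $n$ orbits on $W_k$.*

*Proof.* Consider the surjection $w_k:\Omega\times K\to W_k$. If $w=w_k(\alpha,g)$ and $h\in K_w$, then $gh$ also takes each entry of $w$ to the next, so $w_k(\alpha,gh)=w$. Hence every $w\in W_k$ has at least $|K_w|$ preimages.

The orbit of $w$ has $|K|/|K_w|$ members, all with stabilizers of the same order. So each orbit has at least $|K|$ preimages in total. Since $|\Omega\times K|=n|K|$, there are at most $n$ orbits. ∎

The algorithm has three steps.

### Step 1. Find a set $R_k$ of orbit representatives on $W_k$, for $k=1,\dots,n$

Let $R_1$ contain one point from each orbit of $K$ on $\Omega$. Given $R_k$ with $k<n$, start with $R_{k+1}=\varnothing$ and do the following.

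> For each $w\in R_k$ and each $\beta\in\Omega$, let $(w,\beta)$ be $w$ with $\beta$ appended. Add it to $R_{k+1}$ if it lies in $W_{k+1}$ and is not equivalent to a tuple already added.

By construction, the members of $R_{k+1}$ lie in distinct orbits on $W_{k+1}$. To see that every orbit is represented, let $v\in W_{k+1}$. Its first $k$ entries form a member of $W_k$, so by induction some $h\in K$ takes them to a tuple $w\in R_k$. Then $v^h=(w,\beta)$ for some $\beta$, and $v^h\in W_{k+1}$ by (1). So either $v^h$ or an equivalent tuple is added.

By Lemma 2, $|R_k|\le n$ for all $k$. Each round therefore examines at most $n^2$ tuples and makes at most $n+1$ tests of $\sim$ for each. Step 1 makes $O(n^4)$ tests in all.

### Step 2. Read off the $n$-cycles

For a tuple $w=(\alpha_1,\dots,\alpha_n)$ with distinct entries, let $c_w$ be the $n$-cycle $(\alpha_1\ \alpha_2\ \cdots\ \alpha_n)$. Form the list

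$$
L=\{c_w:\ w\in R_n\text{ has distinct entries}\}.
$$

Note that

$$
\text{if } w=w_n(\alpha,g)\text{ has distinct entries, then } g=c_w. \tag{3}
$$

Indeed, $g$ takes $\alpha_i$ to $\alpha_{i+1}$ for $i<n$, and the only image left for $\alpha_n$ is $\alpha_1$. In particular, $L\subseteq K$.

Next, for any $n$-cycles $c,d\in K$ and any points $\alpha,\beta$,

$$
c\text{ and }d\text{ are conjugate in }K
\iff
w_n(\alpha,c)\sim w_n(\beta,d). \tag{4}
$$

If $h\in K$ takes the first tuple to the second, then $c^h=d$ by (1) and (3). Conversely, suppose $c^h=d$ with $h\in K$. Since $d$ is an $n$-cycle, $\alpha^{hd^i}=\beta$ for some $i$. The element $hd^i\in K$ also conjugates $c$ to $d$, so by (1) it takes the first tuple to the second. This proves (4).

For every $n$-cycle $c\in K$, the tuple $w_n(1,c)$ is equivalent to exactly one member of $R_n$, and that member has distinct entries. By (3) and (4), $c$ is conjugate in $K$ to exactly one member of $L$. So $L$ is the output required in (a).

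### Step 3. Remove conjugate subgroups

Every regular cyclic subgroup of $K$ is generated by an $n$-cycle, so it is conjugate to $\langle c\rangle$ for some $c\in L$. For $c,d\in L$, the subgroups $\langle c\rangle$ and $\langle d\rangle$ are conjugate in $K$ if and only if $c$ is conjugate in $K$ to a generator of $\langle d\rangle$. By (4), this holds if and only if

$$
w_n(1,c)\sim w_n(1,d^{\,j})\quad\text{for some } j\in\{1,\dots,n\}\text{ coprime to } n.
$$

Test this for all pairs $c,d\in L$, and keep one subgroup from each class. The result is a cycle base, as required in (b). Since $|L|\le n$, this step makes at most $n^3$ tests.

Altogether the algorithm makes $O(n^4)$ tests of $\sim$, on tuples of length at most $n$. By Lemma 1 it runs in deterministic polynomial time. This proves the theorem. ∎

## 4. An example and two remarks

Nothing in this section is used in the proof above.

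**Example.** Write tuples as words. For $K=\mathrm{Alt}(4)$, Step 1 gives

$$
R_1=\{1\},\quad R_2=\{11,12\},\quad R_3=\{111,121,123,124\},\quad R_4=\{1111,1212,1231,1241\}.
$$

No word in $R_4$ has distinct entries, so the cycle base is empty. For $K=\mathrm{Sym}(4)$ one gets $R_4=\{1111,1212,1231,1234\}$, and the cycle base is $\{\langle(1\,2\,3\,4)\rangle\}$.

**Cycles of any length.** Let $1\le\ell\le n$. A cycle $(\alpha_1\ \cdots\ \alpha_\ell)$ occurs in the cycle decomposition of some element of $K$ exactly when

$$
(\alpha_1,\dots,\alpha_\ell)\sim(\alpha_2,\dots,\alpha_\ell,\alpha_1).
$$

In that case the tuple lies in $W_\ell$, and all its rotations are equivalent. So the members of $R_\ell$ that have distinct entries and pass this test represent each $K$-orbit of such cycles exactly once. In particular, one can decide in polynomial time whether some element of $K$ has a cycle of a given length. By contrast, deciding whether some element has a given cycle type is NP-complete [3].

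**The solvable subgroup of [13].** The intermediate result [13, Theorem 1.2] constructs a solvable subgroup of $K$ that contains a $K$-conjugate of every regular cyclic subgroup of $K$. Our proof does not need this subgroup, but it can be recovered afterwards from known structure theory.

If $K$ has no $n$-cycle, take the trivial group. Otherwise our algorithm finds a regular cyclic subgroup $C\le K$. In [14, §2], a solvable group $\mathrm{Wr}(C)\le \mathrm{Sym}(n)$ is constructed from $C$ in polynomial time. It is shown there that, for any $K\ge C$, every regular cyclic subgroup of $K$ has a $K$-conjugate in $\mathrm{Wr}(C)$. So $K\cap\mathrm{Wr}(C)$ has the required property, and an intersection with a solvable group can be computed in polynomial time [9, Corollary 6.4]. Unlike the theorem, this remark depends on CFSG, through [12].

## References

1. N. Biggs, Aspects of symmetry in graphs, in *Algebraic Methods in Graph Theory* (Szeged, 1978), North-Holland, 1981, 27–35.
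2. P. J. Cameron, *Permutation Groups*, London Math. Soc. Student Texts 45, Cambridge University Press, 1999.
3. P. J. Cameron and T. Wu, The complexity of the weight problem for permutation and matrix groups, *Discrete Math.* 310 (2010), 408–416.
4. S. Evdokimov and I. Ponomarenko, Recognizing and isomorphism testing circulant graphs in polynomial time, *Algebra i Analiz* 15 (2003), no. 6, 1–34.
5. M. Furst, J. Hopcroft and E. Luks, Polynomial-time algorithms for permutation groups, *Proc. 21st FOCS* (1980), 36–41.
6. G. A. Jones, Cyclic regular subgroups of primitive permutation groups, *J. Group Theory* 5 (2002), 403–407.
7. J. König, On the number of cyclic transitive subgroups of a permutation group, arXiv:1501.06324.
8. M. Lekše, Stabilizers of consistent walks, arXiv:2405.16691.
9. E. M. Luks, Permutation groups and polynomial-time computation, in *Groups and Computation*, DIMACS Series 11, Amer. Math. Soc., 1993, 139–175.
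10. Š. Miklavič, P. Potočnik and S. Wilson, Consistent cycles in graphs and digraphs, *Graphs Combin.* 23 (2007), 205–216.
11. Š. Miklavič, P. Potočnik and S. Wilson, Overlap in consistent cycles, *J. Graph Theory* 55 (2007), 55–71.
12. M. Muzychuk, On the isomorphism problem for cyclic combinatorial objects, *Discrete Math.* 197/198 (1999), 589–606.
13. M. Muzychuk and I. Ponomarenko, Finding a cycle base of a permutation group in polynomial time, arXiv:1702.05292.
14. M. Muzychuk and I. Ponomarenko, Testing isomorphism of circulant objects in polynomial time, arXiv:1812.06246.
15. I. Ponomarenko, Polynomial time algorithms for recognizing and isomorphism testing of cyclic tournaments, *Acta Appl. Math.* 29 (1992), 139–160.
16. Á. Seress, *Permutation Group Algorithms*, Cambridge University Press, 2003.
17. C. C. Sims, Computational methods in the study of permutation groups, in *Computational Problems in Abstract Algebra*, Pergamon, 1970, 169–183.
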